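\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2cm]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Second-order optimality of designs for personalized treatment rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the allocation of $n$ unselected subjects to $K$ treatments when a linear model in $p$ covariates is fitted to each arm, and future patients receive the treatment with the largest fitted value. The regret is of order $1/n$. For $K=2$ or $p=1$, Azriel, Rinott and Posch obtained designs that are optimal up to an error $O(n^{-3/2+\ve})$. We find the exact order of this error for all $K$ and $p$. Suppose that the covariate density is positive and Lipschitz, each treatment is best somewhere, and the errors have three moments. Then any allocation rule that solves an explicit convex problem has regret within $C/n^2$ of the best design, even among designs that see all covariates in advance, and this order is exact for every parameter value. For two treatments, Neyman allocation is also beaten at order $n^{-2}$ by rules that assign each subject separately, apart from one exceptional case, and the best such rules are asymptotically deterministic. If the density is not smooth, the sharp order is $n^{-3/2}$.
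\end{abstract}

\section{Introduction}

We consider a clinical trial whose purpose is to learn which of $K$ treatments should be given to a patient with $p$ baseline covariates. The subjects are a random sample from the population, so the experimenter controls only their allocation. After the trial a linear regression is fitted to each arm, and a future patient receives the treatment with the largest fitted response. A design is judged by its regret $R$, the expected loss of this patient relative to the best treatment.

This problem was posed by \citet{ARP}, whose results we cite by their numbers in the arXiv version. They considered designs $\pi$ that allocate subjects independently, with probabilities depending on each subject's covariates. They approximated $R$ by an \emph{ideal regret} $R_I$, computed as if the estimators had their limiting normal distribution. For $K=2$ or $p=1$, and errors with a moment generating function, they proved that $R-R_I=o(n^{-3/2+\ve})$ and computed $\lim nR$. Their main conclusion (Theorem 4.6) is that for two treatments the Neyman allocation $\pi^0$, which is proportional to the standard deviations and ignores the covariates, satisfies
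\begin{equation}\label{eq:old}
R(\pi)\ge R(\pi^0)-C/n^{3/2-\ve}.
\end{equation}
For three treatments they showed in examples that the optimal allocation depends on the covariate.

Related work on design is mostly concerned with first-order optimality. \citet{Atk15} extends Neyman allocation to models with covariates under the $D$-criterion. \citet{MP} characterize optimal allocations for a given covariate distribution by an equivalence theorem, and we use a characterization of the same type. \citet{Higbee} constructs two-wave experiments that minimize the limiting Bayes regret in parametric policy choice, and \citet{Kato} study worst-case regret in adaptive experiments. Second-order comparisons are familiar for the variance of an estimated treatment effect. See \citet{Atk14} for the number of patients lost through covariate imbalance, and \citet{KW} for regression adjustment. We know of no sharpening of \eqref{eq:old}.

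Our main result, Theorem \ref{thm:main}, holds for every $K$ and $p$. The limit of $nR(\pi)$ is an explicit convex function $L(\pi)$. If $\pi^*$ is any minimizer of $L$, then for large $n$
\begin{equation}\label{eq:new}
\frac{c}{n^2}\le R(\pi^*)-\inf_{\D}R(\D)\le\frac{C}{n^2},\qquad c>0.
\end{equation}
The infimum is over all designs that do not use the responses, including stratification, minimization, and optimization after all $n$ covariate vectors have been seen. In the terminology of \citet{HL}, $\pi^*$ has bounded deficiency: no design can save more than a fixed number of subjects. An error of the size in \eqref{eq:old} corresponds to $n^{1/2+\ve}$ subjects. The result needs only three moments, and the regions in which the different treatments are best may meet in any way. We also show that for $K\ge3$ every minimizer of $L$ depends on the covariates.

For two treatments, the order $n^{-2}$ is exact even among independent allocations, unless there is one covariate and the regression lines cross at its mean. Outside this case, the allocations that minimize the true regret do not approach $\pi^0$, even when the variances are equal. They become deterministic. For errors without skewness we find the exact constants.

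These results assume a positive Lipschitz density, whereas \citet{ARP} assume only a bounded one. Under their assumption we remove the $\ve$ from \eqref{eq:old}, and show that $n^{-3/2}$ cannot then be improved. We also show that without some positivity, \eqref{eq:old} cannot hold with a constant independent of $\pi$. Thus neither added assumption can simply be dropped.

Section \ref{sec:problem} sets up the problem, and Section \ref{sec:ideal} compares the regret with the ideal regret. Two treatments are studied in Section \ref{sec:two} and the general case in Section \ref{sec:K}. Section \ref{sec:disc} discusses limitations. The proofs are in the Appendix.

\section{Problem Statement}\label{sec:problem}

The covariate vector $X$ has a bounded density $f$ on the cube $[0,1]^p$. We standardize it by
\[
\tilde x=\mathrm{Cov}(X)^{-1/2}(x-EX),\qquad z=z(x)=(1,\tilde x^t)^t,\qquad Z=z(X),
\]
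so that $EZZ^t=I$. Under treatment $k\in\{1,\dots,K\}$, where $K\ge2$, the mean response is $g_k(x)=\alpha_k+\beta_k^tx=\gamma_k^tz$.

Let $X_1,\dots,X_n$ be a sample from $f$. A \emph{design} $\D$ is any, possibly randomized, map from $(X_1,\dots,X_n)$ to treatments $(T_1,\dots,T_n)$. It may depend on $n$ and on the true parameters. The responses are $Y_i=g_{T_i}(X_i)+\ve_i$. Given the covariates and treatments, the errors are independent and the law of $\ve_i$ depends only on $(X_i,T_i)$. This law has mean zero, variance $\sigma_{T_i}^2>0$, and a uniformly bounded third absolute moment.

An \emph{allocation rule} is a vector $\pi=(\pi_1,\dots,\pi_K)$ of nonnegative functions with sum one. It defines the design that gives subject $i$ treatment $k$ with probability $\pi_k(X_i)$, independently over subjects. We write
\[
\nu_k=E\pi_k(X),\qquad M_k(\pi)=E[\pi_k(X)ZZ^t],\qquad \wh M_k=\frac1n\sum_{i:T_i=k}Z_iZ_i^t,
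\]
and denote the $K$-tuples of matrices by $M(\pi)$ and $\wh M$.

For $h=(h_1,\dots,h_K)$ with $h_k\in\mathbb R^{p+1}$, put $g_k^h(x)=(\gamma_k+h_k)^tz$, and let $\delta_h(x)$ be the smallest $k$ that maximizes $g_k^h(x)$. The loss of this treatment rule and the regret of a design are
\[
\Lambda(h)=\int\Big[\max_kg_k(x)-g_{\delta_h(x)}(x)\Big]f(x)\,dx,\qquad R(\D)=E\Lambda(\wh\gamma-\gamma),
\]
where $\wh\gamma_k$ is the least squares estimator in arm $k$. Since all designs are admitted, a convention is needed when some $\wh M_k$ is singular. In that event all future patients receive treatment 1, and the loss is that of this constant rule.

The assumptions above are in force throughout. We often add the following two.
\begin{itemize}
\item[(C1)] Each treatment is the only best treatment at some point of the cube.
\item[(C2)] The density $f$ is Lipschitz on $[0,1]^p$ and positive on $(0,1)^p$.
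\end{itemize}
For $p=1$, (C1) is the assumption of \citet[Section 5]{ARP}. The letters $c$ and $C$ denote positive constants that may depend on the model, but not on $n$ or on the design.

\section{The regret and the ideal regret}\label{sec:ideal}

For a $K$-tuple $M$ of positive definite matrices, let $G_M=(G_1,\dots,G_K)$ have independent blocks $G_k\sim N(0,\sigma_k^2M_k^{-1})$. The ideal regret of \citet{ARP} can be written as
\[
R_I(\pi)=\Psi_n(M(\pi)),\qquad\text{where}\quad \Psi_n(M)=E\Lambda(G_M/\sqrt n).
\]
Under (C1), let $F_{kl}=\{x\in[0,1]^p:g_k(x)=g_l(x)=\max_jg_j(x)\}$. Let $\mathcal H$ be $(p-1)$-dimensional surface measure, which is counting measure if $p=1$. Define
\begin{equation}\label{eq:L}
H_{kl}=\frac1{|\beta_k-\beta_l|}\int_{F_{kl}}zz^tf\,d\mathcal H,\qquad
W_k=\frac12\sum_{l\ne k}H_{kl},\qquad
L(M)=\sum_{k=1}^K\sigma_k^2\tr(W_kM_k^{-1}).
\end{equation}
Put $L(\pi)=L(M(\pi))$, with $L(\pi)=\infty$ if some $\nu_k=0$, and let $L^*=\inf_\pi L(\pi)$.

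\begin{theorem}\label{thm:approx}
Let $K$ and $p$ be arbitrary and fix $\nu>0$. The following hold uniformly over allocation rules with $\min_k\nu_k\ge\nu$.
\begin{itemize}
\item[(a)] For any values of the regression coefficients, $R(\pi)-R_I(\pi)=O(n^{-3/2})$.
\item[(b)] Under (C1) and (C2), $R(\pi)-R_I(\pi)=O(n^{-2})$ and $nR(\pi)=L(\pi)+O(n^{-1/2})$.
\end{itemize}
\end{theorem}

This strengthens Theorems 4.3 and 5.1 of \citet{ARP}. For $K=2$ or $p=1$, $L$ is the limit in their Theorems 4.5 and 5.2. Both rates for $R-R_I$ are best possible, by Theorems \ref{thm:exact} and \ref{thm:rough} below.

\section{The case of two treatments}\label{sec:two}

\subsection{Second-order regret and optimal design}

Let $K=2$, $\sigma=\sigma_1+\sigma_2$ and $\rho_k=\sigma_k/\sigma$. Neyman allocation is $\pi_k^0\equiv\rho_k$. The following is a special case of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:two}
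Under (C1) and (C2) there is a constant $C$ such that $R(\D)\ge R(\pi^0)-C/n^2$ for every $n$ and every design $\D$.
\end{theorem}

The rule $\pi^0$ minimizes the ideal regret for every $n$ \citep[Theorem 4.1]{ARP}, so one might expect a still smaller error when it is compared with allocation rules only. The next theorem says exactly when this is so. Put
\[
\Gamma_n=n^2\Big\{R(\pi^0)-\inf_\pi R(\pi)\Big\}.
\]

\begin{theorem}\label{thm:exact}
Assume (C1) and (C2), and that the law of $\ve_i$ depends only on $T_i$.
\begin{itemize}
\item[(a)] If $p=1$ and $g_1(EX)=g_2(EX)$, then $\Gamma_n\to0$.
\item[(b)] In every other case $\liminf\Gamma_n>0$. Moreover, suppose that $R(\pi^{(n)})=\inf_\pi R(\pi)+o(n^{-2})$. Then every subsequence of $\pi_1^{(n)}$ has a further subsequence that converges in $L^1$ to the indicator of a set $\{x:\mathcal P(x)>0\}$, where $\mathcal P$ is a polynomial of degree at most four.
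\end{itemize}
\end{theorem}

The reason is that the ideal regret depends on $\pi$ only through the first two moments of the covariates in each arm. The true regret also reflects the sampling variability of $\wh M$, which involves their third and fourth moments.

To state the constants, write $W=W_1=W_2$ and $w=(\gamma_1-\gamma_2)/|\gamma_1-\gamma_2|$. We show in the Appendix that $L^*=\sigma^2\tr W$, and that the set of minimizers of $L$ is
\begin{equation}\label{eq:Pi}
\Pi^*=\{\pi:\ M_1(\pi)=\rho_1I+\tau ww^t\ \text{ for some real }\tau\}.
\end{equation}
For $\pi\in\Pi^*$ define
\begin{equation}\label{eq:B}
\lambda(\pi)=\frac{\sigma^2\tau^2}{|\gamma_1-\gamma_2|^2(\rho_1+\tau)(\rho_2-\tau)},\qquad
B(\pi)=3\lambda(\pi)L^*+\sigma^2\sum_{k=1}^2E\big[\pi_k(X)\,(Z^tM_k(\pi)^{-1}Z)\,(Z^tWZ)\big].
\end{equation}

\begin{theorem}\label{thm:const}
Under the assumptions of Theorem \ref{thm:exact}, if the errors have third moment zero, then
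\begin{align}
\lim_{n\to\infty}\Gamma_n&=B(\pi^0)-\min_{\pi\in\Pi^*}B(\pi),\label{eq:c1}\\
\lim_{n\to\infty}n^2\Big\{R(\pi^0)-\inf_\D R(\D)\Big\}&=\sigma^2E\big[|Z|^2\,Z^tWZ\big].\label{eq:c2}
\end{align}
\end{theorem}

The limit \eqref{eq:c2} is attained by splitting the sample so that $\wh M_1/\rho_1$ and $\wh M_2/\rho_2$ differ by $O(1/n)$. One additional subject lowers $R(\pi^0)$ by $L^*/n^2+o(n^{-2})$. The best design therefore saves asymptotically $E[|Z|^2Z^tWZ]/\tr W$ subjects.

\subsection{A numerical example}

If $X$ is uniform on the cube, $E[|Z|^2ZZ^t]$ is diagonal with entries $p+1,p+1.8,\dots,p+1.8$. The saving is then between $p+1$ and $p+1.8$ subjects, whatever the coefficients and variances.

Consider the example of \citet[Section 4.2]{ARP} with normal errors. There $X\sim U[0,1]$, $g_1(x)=0.2+0.5x$, $g_2(x)=x$, $\sigma_1^2=0.1$ and $\sigma_2^2=0.2$. With $y=2x-1$ we have $|z|^2=1+3y^2$ and $z^tWz=(1-0.6y)^2$. Hence $L^*\approx0.653$, and \eqref{eq:c2} is about $1.362$, a saving of $2.09$ subjects. The rule $\pi_1=\rho_1\{1+(5y^3-3y)/2\}$ has the same ideal regret as $\pi^0$, and it lowers $B$ by about $0.035$. The limit of $\Gamma_n$ thus lies between $0.035$ and $1.362$.

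\subsection{Densities that are only bounded}

\begin{theorem}\label{thm:rough}
Let $K=2$, and do not assume (C1) or (C2).
\begin{itemize}
\item[(a)] For $\nu>0$ there is $C_\nu$ such that $R(\pi)\ge R(\pi^0)-C_\nu n^{-3/2}$ whenever $\nu_1,\nu_2\ge\nu$. If $\beta_1\ne\beta_2$, and $f$ is bounded away from zero on a ball centered at a point where $g_1=g_2$, then $R(\D)\ge R(\pi^0)-Cn^{-3/2}$ for all designs.
\item[(b)] There is a model with $1/2\le f\le3/2$, and a fixed rule $\pi$, such that $n^{3/2}\{R(\pi^0)-R(\pi)\}$ has a positive limit.
\item[(c)] For every $\ve>0$ there is a model with bounded $f$ in which $R(\pi^0)-\inf_\pi R(\pi)\ge n^{-1-\ve}$ for infinitely many $n$.
\end{itemize}
The models in (b) and (c) have $p=1$, satisfy (C1), and have normal and centered exponential errors.
\end{theorem}

The proof of \eqref{eq:old} in \citet{ARP} treats each $\pi$ separately. By (c), under their assumptions the constant must in general depend on $\pi$.

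\section{$K$ Treatments and $p$ Covariates}\label{sec:K}

\subsection{Minimizing the asymptotic regret}

Define the quadratic polynomials $d_k^M(x)=\sigma_k^2\,z^tM_k^{-1}W_kM_k^{-1}z$. Part (a) below is an equivalence theorem of the usual kind \citep[cf.][]{MP}.

\begin{proposition}\label{prop:equiv}
Assume (C1) and (C2).
\begin{itemize}
\item[(a)] $L(\pi)$ attains its minimum. A rule $\pi$ with all $\nu_k>0$ is a minimizer if and only if, for almost every $x$, $\pi_k(x)>0$ implies $d_k^{M(\pi)}(x)=\max_ld_l^{M(\pi)}(x)$. All minimizers have the same polynomials, denoted $d_1,\dots,d_K$. If these are distinct, the minimizer is unique and deterministic.
\item[(b)] If $K=2$, then $\pi^0$ is a minimizer. If $K\ge3$, no rule that is constant in $x$ is a minimizer.
\end{itemize}
\end{proposition}

\subsection{The distance from the optimal design}

\begin{theorem}\label{thm:main}
Let $K\ge2$ and $p\ge1$, assume (C1) and (C2), and let $\pi^*$ be any minimizer of $L$. There are $c,C>0$ such that
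\begin{itemize}
\item[(a)] $R(\D)\ge R(\pi^*)-C/n^2$ for every $n$ and every design $\D$;
\item[(b)] for every large $n$, some design satisfies $R(\D)\le R(\pi^*)-c/n^2$.
\end{itemize}
Moreover, there is an integer $m$ such that, for all large $n$, the rule $\pi^*$ with $n+m$ subjects has smaller regret than every design with $n$ subjects.
\end{theorem}

Two difficulties arise in (a). The loss need not be smooth to third order, so an expansion of the regret leaves a term $O(n^{-3/2})$ that depends on the design. Also, $L$ need not be strictly convex in $M$. We show that along the flat directions of $L$ this term varies only by $O(n^{-2})$. In all other directions its variation is absorbed by the curvature of $L$. The design in (b) draws treatments from $\pi^*$ and, when a certain arm happens to be underrepresented, moves $O(\sqrt n)$ subjects into it.

\section{Discussion}\label{sec:disc}

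With a correctly specified linear model and a regular covariate density, an allocation rule that does not depend on $n$ is within a bounded number of subjects of the best design. For two treatments, ignoring the covariates costs only this bounded number. For three or more it costs a fixed fraction of the sample.

As in \citet{ARP}, the results concern the least squares treatment rule at fixed parameter values. The constants are not uniform as two regression functions approach each other, and computing $\pi^*$ for $K\ge3$ requires prior knowledge of the parameters. We have not treated response-adaptive designs, unbounded covariates, or optimal design when a treatment is never best. The exact constant in \eqref{eq:new} is determined here only for two treatments and errors without skewness.

\section{Appendix: Proofs}

We write $|\cdot|$ for the Euclidean norm of any array, and $e_0=(1,0,\dots,0)^t$. The conditional expectation of the loss given all covariates and treatments is $\wh R$, so that $R=E\wh R$. For small $a>0$ let $\M_a=\{M:aI\preceq M_k\preceq a^{-1}I\text{ for all }k\}$.

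Three elementary facts are used repeatedly. First, for $v\ne0$,
\begin{equation}\label{eq:slab}
\mathrm{Leb}\{x\in[0,1]^p:|v^tz(x)|\le\eta\}\le C\eta/|v|.
\end{equation}
Taking $|v|=1$ and $\eta$ a small multiple of $\nu_k$ gives $M_k(\pi)\succeq c\nu_k^3I$.

Second, it follows that if $\min_k\nu_k\ge\nu$, then $M(\pi)\in\M_{2a}$ for some $a=a(\nu)$. Under $\pi$, $\wh M$ is an average of bounded i.i.d.\ terms with mean $M(\pi)$. Hence $P(\wh M\notin\M_a)\le Ce^{-cn}$, and we discard this event without further comment. Also $E|\wh M-M(\pi)|^j=O(n^{-j/2})$ for each $j$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
EF(\wh M)=F(M(\pi))+O(1/n)
\end{equation}
whenever $F$ and its first two derivatives are bounded on $\M_a$.

Third, if $|\psi(u)|\le C(1+|u|^3)$, then $E\psi(G_M+y)$ is smooth in $(M,y)$. Each derivative is bounded on $\M_a\times\{|y|\le1\}$, uniformly in $\psi$, as one sees by differentiating the normal density.

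\subsubsection*{A normal approximation}

Let $\mathcal T$ be the class of locally Lipschitz functions on $\mathbb R^m$ with $|\nabla\psi(u)|\le1+|u|^2$ almost everywhere. Estimates like the following are classical \citep{BR}. We prove the form we need by the method of \citet{Bolt} and \citet{Gotze}.

\begin{lemma}\label{lem:clt}
Let $U=\sum_{i=1}^n\xi_i$, where the $\xi_i\in\mathbb R^m$ are independent and centered, $E|\xi_i|^3\le C_0n^{-3/2}$, and $C_0^{-1}I\preceq\mathrm{Cov}(U)\preceq C_0I$. Let $G\sim N(0,\mathrm{Cov}(U))$ and $\bar\psi(y)=E\psi(G+y)$.
\begin{itemize}
\item[(a)] For $\psi\in\mathcal T$, $|E\psi(U)-E\psi(G)|\le Cn^{-1/2}$, where $C=C(m,C_0)$.
\item[(b)] Suppose that $\psi$ and its first partial derivatives are in $\mathcal T$, and that $\sqrt n\sum_iE|\xi_i|^3\min(1,|\xi_i|)\le\eta_n\to0$. Then
\[
E\psi(U)-E\psi(G)=\frac16\sum_iE\,\nabla^3\bar\psi(0)[\xi_i,\xi_i,\xi_i]+o(n^{-1/2}),
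\]
with a remainder bound depending only on $m$, $C_0$ and $(\eta_n)$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} After a linear transformation we may assume $\mathrm{Cov}(U)=I$. Rosenthal's inequality gives $E|U|^3\le C$, so $\Delta:=\sup_{\psi\in\mathcal T}|E\psi(U)-E\psi(G)|\le C$. Put
\[
P_s\psi(u)=E\psi(e^{-s}u+\sqrt{1-e^{-2s}}\,G),\qquad \mathcal A=\tr\nabla^2-u^t\nabla,\qquad \bar s=\min(s,1).
\]
Since $\partial_sP_s\psi=\mathcal AP_s\psi$,
\begin{equation}\label{eq:OU}
EP_{s_0}\psi(U)-E\psi(G)=-\int_{s_0}^\infty E\mathcal AP_s\psi(U)\,ds.
\end{equation}
Placing one derivative on $\psi$ and the others on the normal density gives
\begin{equation}\label{eq:der}
|\nabla^jP_s\psi(u)|\le Ce^{-s}\bar s^{-(j-1)/2}(1+|u|^2),\qquad1\le j\le4.
\end{equation}
The functions $\omega_i(y)=EP_s\psi(U-\xi_i+y)$ obey the same bounds. By independence,
\begin{equation}\label{eq:stein}
E\mathcal AP_s\psi(U)=\sum_iE\Big[\tr\big\{\mathrm{Cov}(\xi_i)(\nabla^2\omega_i(\xi_i)-\nabla^2\omega_i(0))\big\}
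-\xi_i^t\big\{\nabla\omega_i(\xi_i)-\nabla\omega_i(0)-\nabla^2\omega_i(0)\xi_i\big\}\Big].
\end{equation}
Use Taylor's formula when $|\xi_i|\le1$, and \eqref{eq:der} with $j=1,2$ otherwise. This gives
\begin{equation}\label{eq:stein2}
|E\mathcal AP_s\psi(U)|\le Cn^{-1/2}\Big\{e^{-s}\bar s^{-1/2}+\max_i\sup_{|y|\le1}|\nabla^3\omega_i(y)|\Big\}.
\end{equation}

(a) For $|y|\le1$, each entry of $\nabla^3P_s\psi(\cdot+y)$ is $Ce^{-s}\bar s^{-3/2}$ times a member of $\mathcal T$. For a member of $\mathcal T$, replacing $U-\xi_i$ by $U$ changes the expectation by at most $CE[|\xi_i|(1+|U-\xi_i|^2+|\xi_i|^2)]\le Cn^{-1/2}$. Replacing $U$ by $G$ changes it by at most $\Delta$. As $EP_s\psi(G+y)=\bar\psi(e^{-s}y)$, we obtain
\begin{equation}\label{eq:third}
|\nabla^3\omega_i(y)-e^{-3s}\nabla^3\bar\psi(e^{-s}y)|\le Ce^{-s}\bar s^{-3/2}(\Delta+n^{-1/2}),\qquad|y|\le1.
\end{equation}
The gradient bound and $E|U|^3\le C$ give $|E\psi(U)-EP_{s_0}\psi(U)|\le C\sqrt{s_0}$ for $s_0\le1$. Combining this with \eqref{eq:OU}, \eqref{eq:stein2} and \eqref{eq:third},
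\[
\Delta\le C_1\{\sqrt{s_0}+n^{-1/2}+(ns_0)^{-1/2}(\Delta+n^{-1/2})\}.
\]
Take $s_0=4C_1^2/n$. This proves (a) for $n\ge4C_1^2$, and $\Delta\le C$ covers smaller $n$.

(b) Two derivatives can now be placed on $\psi$, so \eqref{eq:stein2} is at most $Cn^{-1/2}e^{-s}\bar s^{-1/2}$. This is integrable, and \eqref{eq:OU} holds with $s_0=0$. For fixed $s$, expand \eqref{eq:stein} by one more order. Its $i$th term equals
\[
-\tfrac12E\nabla^3\omega_i(0)[\xi_i,\xi_i,\xi_i]+O_s\big(n^{-2}+E|\xi_i|^3\min(1,|\xi_i|)\big).
\]
By \eqref{eq:third} and (a), $\nabla^3\omega_i(0)=e^{-3s}\nabla^3\bar\psi(0)+O_s(n^{-1/2})$. Multiply \eqref{eq:OU} by $\sqrt n$ and apply dominated convergence to these uniform bounds. \qed

\subsubsection*{The loss near the true parameter}

Call $k$ and $l$ \emph{neighbors} if $\mathcal H(F_{kl})>0$, and let $\nabla_k$ be the gradient in $h_k$. Surface integral formulas like the one in (c) are known in optimal transport \citep{KMT} and in treatment allocation \citep{FHN}.

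\begin{lemma}\label{lem:geom}
There is $r_0>0$ such that (a) holds and, under (C1) and (C2), (b)--(d) hold.
\begin{itemize}
\item[(a)] $|\Lambda(h)-\Lambda(h')|\le C(|h|+|h'|)|h-h'|$ for $|h|,|h'|\le r_0$. Consequently $\Lambda(h)\le C|h|^2$ for all $h$.
\item[(b)] Every $k$ has a neighbor. If $l$ is its only neighbor, $\ker W_k$ is spanned by $\gamma_k-\gamma_l$. If $k$ has at least two neighbors, $W_k$ is positive definite. The latter occurs for some $k$ when $K\ge3$.
\item[(c)] For $|h|\le r_0$, $\nabla_k\Lambda(h)=\sum_{l\ne k}H_{kl}(h)(h_k-h_l)$, where $H_{kl}(\cdot)$ is Lipschitz and $H_{kl}(0)=H_{kl}$.
\item[(d)] If $l$ is the only neighbor of $k$, then $(\gamma_k-\gamma_l)^t\nabla_k\Lambda(h)=-(h_k-h_l)^tH_{kl}(h_k-h_l)+O(|h|^3)$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} (a) Only points with $\delta_h(x)=k$, $\delta_{h'}(x)=l$ and $\gamma_k\ne\gamma_l$ contribute. At such a point $g_k^h-g_l^h\ge0\ge g_k^{h'}-g_l^{h'}$. Thus $|g_k-g_l|\le C(|h|+|h'|)$ and $|g_k^h-g_l^h|\le C|h-h'|$. By \eqref{eq:slab}, for small $r_0$ the last inequality confines $x$ to a set of measure $O(|h-h'|)$. The second claim follows because $\Lambda$ is bounded.

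(b) By (C1), $g_k-g_l$ takes both signs on the cube. So $\{g_k=g_l\}$ is a hyperplane that contains no facet of the cube. It also differs from $\{g_k=g_j\}$ for $j\ne k,l$. Otherwise $\gamma_j,\gamma_k,\gamma_l$ would be collinear, and the middle treatment could never be the only best one. These properties hold for $g^h$ too when $|h|$ is small, since (C1) is an open condition.

For neighbors, $f>0$ almost everywhere on $F_{kl}$, so $\ker H_{kl}$ is spanned by $\gamma_k-\gamma_l$. The set $\mathcal C_k$ on which $k$ is best is a full-dimensional polytope, and is therefore defined by the inequalities of its facets:
\begin{equation}\label{eq:cell}
\mathcal C_k=\{x\in[0,1]^p:g_k(x)\ge g_l(x)\text{ for all neighbors }l\text{ of }k\}.
\end{equation}
It is not the whole cube, so $k$ has a neighbor, and the claims on $W_k$ follow. If $k$ and $l$ are each other's only neighbors, $\mathcal C_k\cup\mathcal C_l$ is the cube, and $K=2$.

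(c) Define $F_{kl}(h)$ and $H_{kl}(h)$ as in \eqref{eq:L}, with $g^h$ in place of $g$. Extend $f$ to a Lipschitz function on $\mathbb R^p$. Write $\{g_k^h=g_l^h\}$ as a graph over $p-1$ of the coordinates, denoted $y$. Then $H_{kl}(h)$ is an integral in $y$ of a bounded function that is Lipschitz in $h$. The domain is the subset of $[0,1]^{p-1}$ cut out by $g_k^h\ge g_j^h$, $j\ne k,l$, and by the two bounds on the remaining coordinate. These are affine inequalities in $y$. Their coefficient vectors are Lipschitz in $h$, and are nonzero by the proof of (b). By \eqref{eq:slab} in dimension $p-1$, the domains for $h$ and $h'$ differ by a set of measure $O(|h-h'|)$. For $p=1$ they coincide. Hence $H_{kl}(\cdot)$ is Lipschitz.

Next fix a direction $u$ and let $s\downarrow0$. The set on which $\delta_h=l$ and $\delta_{h+su}=k$ lies in the layer
\[
0\le g_l^h-g_k^h\le s(u_k-u_l)^tz .
\]
Discard the points of the layer that are within $O(s)$ of the boundary of the cube or of a hyperplane $\{g_j^h=g_k^h\}$, $j\ne k,l$. In a bounded region they have measure $O(s^2)$. Almost every other point of the layer belongs to the set if and only if its projection on $\{g_k^h=g_l^h\}$ is in $F_{kl}(h)$. On that hyperplane $g_l-g_k=(h_k-h_l)^tz$. The set therefore contributes
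\[
\frac{s}{|\nabla(g_k^h-g_l^h)|}\int_{F_{kl}(h)}(h_k-h_l)^tz\,\{(u_k-u_l)^tz\}_+\,f\,d\mathcal H+O(s^2)
\]
to $\Lambda(h+su)-\Lambda(h)$. Adding the term with $k$ and $l$ interchanged gives $s(h_k-h_l)^tH_{kl}(h)(u_k-u_l)+O(s^2)$. The directional derivative is thus linear in $u$ and continuous in $h$, which proves (c).

(d) Let $v=\gamma_k-\gamma_l$. Since $v^tz=-(h_k-h_l)^tz$ on $F_{kl}(h)$,
\[
v^tH_{kl}(h)=-(h_k-h_l)^tH_{kl}+O(|h|^2).
\]
It remains to show that $v^tH_{kj}(h)=O(|h|^2)$ for $j\ne k,l$. As $H_{kj}(0)=0$, the total mass $e_0^tH_{kj}(h)e_0$ is $O(|h|)$. So it suffices to show that $|g_k-g_l|\le C|h|$ on $F_{kj}(h)$ for small $h\ne0$.

Let $x\in F_{kj}(h)$. Then $g_k(x)-g_l(x)\ge-C|h|$ and $g_j(x)-g_k(x)\ge-C|h|$. Fix a point $x_j$ of the cube at which $g_j>g_k$. For a large constant $C'$, we have $g_j>g_k$ at $x'=x+C'|h|(x_j-x)$. Thus $x'\notin\mathcal C_k$, and \eqref{eq:cell} gives $g_k(x')<g_l(x')$. Hence $g_k(x)-g_l(x)\le C|h|$. \qed

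\subsubsection*{The conditional regret}

Fix a smooth function $\chi$ with values in $[0,1]$, equal to one on $|h|\le r_0/2$ and supported in $|h|<r_0$. Under (C1) and (C2) put
\[
q(h)=\frac12\sum_{k<l}(h_k-h_l)^tH_{kl}(h_k-h_l),\qquad
\psi_n(u)=n^{3/2}\{\chi\cdot(\Lambda-q)\}(u/\sqrt n),\qquad r_n(M)=E\psi_n(G_M).
\]
Then $Eq(G_M)=L(M)$. By Lemma \ref{lem:geom}(c), $\nabla\psi_n$ is Lipschitz, and almost everywhere
\begin{equation}\label{eq:psin}
|\nabla^j\psi_n(u)|\le C|u|^{3-j},\qquad j=0,1,2.
\end{equation}
So $r_n$ and each of its derivatives are bounded on $\M_a$, uniformly in $n$. For $y\in\mathbb R^{p+1}$, let $J_{n,k}(M,y)$ be the third derivative at $s=0$ of $E\psi_n(G_1,\dots,G_k+sy,\dots,G_K)$. It is a cubic form in $y$.

\begin{lemma}\label{lem:cond}
Fix $a>0$. The following hold uniformly for $\wh M,M,M'\in\M_a$. Parts (b)--(d) assume (C1) and (C2).
\begin{itemize}
\item[(a)] $\wh R=\Psi_n(\wh M)+O(n^{-3/2})$.
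\item[(b)] $\wh R=\Psi_n(\wh M)+O(n^{-2})$, and $n\Psi_n(M)=L(M)+n^{-1/2}r_n(M)+O(e^{-cn})$.
\item[(c)] If the error law depends only on the treatment, and has third moment $\kappa_k$ in arm $k$, then
\[
n^2\{\wh R-\Psi_n(\wh M)\}=\frac1{6n}\sum_i\kappa_{T_i}J_{n,T_i}(\wh M,\wh M_{T_i}^{-1}Z_i)+o(1).
\]
\item[(d)] $|r_n(M)-r_n(M')|\le C\sum_k|W_k(M_k^{-1}-M_k'^{-1})|+Cn^{-1/2}$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} Condition on the covariates and treatments. Then $U=\sqrt n(\wh\gamma-\gamma)=\sum_i\xi_i$, where $\xi_i$ equals $n^{-1/2}\wh M_k^{-1}Z_i\ve_i$ in block $k=T_i$ and is zero elsewhere. Lemma \ref{lem:clt} applies with $G=G_{\wh M}$.

Let $\zeta_n(u)=(|u|-r_0\sqrt n/4)_+^3$. Both $(1-\chi)\Lambda$ and $(1-\chi)q$, evaluated at $u/\sqrt n$, are at most $Cn^{-3/2}\zeta_n(u)$. The function $\zeta_n$ satisfies \eqref{eq:psin}, and $E\zeta_n(G)=O(e^{-cn})$. Hence $E\zeta_n(U)=O(n^{-1/2})$. Inserting the cutoff thus changes $\wh R$ by $O(n^{-2})$ and $\Psi_n$ by $O(e^{-cn})$.

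For (a), apply Lemma \ref{lem:clt}(a) to $n(\chi\Lambda)(u/\sqrt n)$, whose gradient is $O(|u|)$ by Lemma \ref{lem:geom}(a). For (b), write
\[
\Lambda(u/\sqrt n)=n^{-1}q(u)+n^{-3/2}\psi_n(u)+O(n^{-3/2}\zeta_n(u)).
\]
We have $Eq(U)=Eq(G)$ exactly, and Lemma \ref{lem:clt}(a) applies to $\psi_n$. For (c), the additional condition of Lemma \ref{lem:clt}(b) holds by dominated convergence. Applied to $\zeta_n$, that lemma gives $E\zeta_n(U)=o(n^{-1/2})$. Applied to $\psi_n$, it gives the stated sum.

For (d), regard $r_n$ as a function of the covariances $\Sigma_k=\sigma_k^2M_k^{-1}$. Let $v_k$ span $\ker W_k$, with $v_k=0$ if the kernel is trivial. Any symmetric matrix $N$ can be written as $\mu v_kv_k^t+N'$ with $|N'|\le C|W_kN|$ and $|\mu|\le C|N|$. Apply this to $N=\Sigma_k-\Sigma_k'$, and integrate the derivative of $r_n$ along the segment from $\Sigma'$ to $\Sigma$. The terms $N'$ give the first part of the bound.

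It remains to show that the derivative of $r_n$ in the direction $v_kv_k^t$ is $O(n^{-1/2})$. By the heat equation and integration by parts, this derivative is
\[
\tfrac12E\big[(v_k^t\Sigma_k^{-1}G_k)\;v_k^t\nabla_k\psi_n(G)\big].
\]
We have $v_k^t\nabla_kq=0$. By Lemma \ref{lem:geom}(d), $v_k^t\nabla_k\psi_n(u)$ is therefore a fixed quadratic form in $u$ plus $O(|u|^3/\sqrt n)$, for $|u|\le r_0\sqrt n/2$. By \eqref{eq:psin} the same holds for larger $u$. The quadratic form contributes an odd function of $G$, which has mean zero. \qed

\medskip
The next lemma deals with assignments that are nearly singular. It assumes that for each $k$ there is a ball in the cube, centered on some $F_{kl}$ with $\beta_k\ne\beta_l$, on which $f$ is bounded away from zero and $g_k,g_l$ exceed the other $g_j$. This holds under (C1) and (C2), by Lemma \ref{lem:geom}(b) and its proof.

\begin{lemma}\label{lem:bad}
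(a) If some arm has at most $m$ subjects, where $m\ge1$, then $\wh R\ge c/m$.

(b) For every $A>0$ there are $a>0$ and events $\Omega_n$, determined by the covariates, with $P(\Omega_n^c)\le Ce^{-cn}$, such that the following holds. On $\Omega_n$ and for large $n$, every assignment satisfies $\wh M\in\M_a$ or $\wh R\ge A/n$.
\end{lemma}

\noindent\textbf{Proof.} (a) If some $\wh M_j$ is singular, the loss is a positive constant. Otherwise let $k$ be the small arm, take its ball and the corresponding $l$, and condition as before. The error in the estimate of $g_l(x)-g_k(x)$ has the form $V=\sum_ia_i\ve_i$. Since $e_0^tz=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
z^tM_k^{-1}z\ge1/(e_0^tM_ke_0)
\end{equation}
for any positive definite $M_k$. Hence $s^2:=EV^2\ge\sigma_k^2/m$.

Rosenthal's inequality gives $E|V|^3\le Cs^3$. Since $s^4\le E|V|\,E|V|^3$, we get $EV_+=E|V|/2\ge2cs$. The Paley--Zygmund inequality then gives $P(V>cs)\ge c^2$. At points of the ball with $0<g_k-g_l<c\sigma_k/\sqrt m$, the loss is thus at least $g_k-g_l$ with probability at least $c^2$. Integrating over these points proves (a).

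(b) By (a), there is $\nu>0$ such that $\wh R\ge A/n$ for large $n$ unless every arm has more than $\nu n$ subjects. Choose $\eta>0$ with $P(|v^tZ|\le2\eta)\le\nu/4$ for all unit vectors $v$. Let $\Omega_n$ be the event that, for every unit $v$, at most $\nu n/2$ subjects have $|v^tZ_i|\le\eta$. A finite net of unit vectors and Hoeffding's inequality give $P(\Omega_n^c)\le Ce^{-cn}$. On $\Omega_n$, an arm with more than $\nu n$ subjects has $\wh M_k\succeq(\nu\eta^2/2)I$. \qed

\subsubsection*{Proof of Theorem \ref{thm:approx}}

Since $n\Lambda(u/\sqrt n)\le C|u|^2$, the derivatives of $n\Psi_n$ are bounded on $\M_a$ uniformly in $n$. By \eqref{eq:taylor}, $E\Psi_n(\wh M)=R_I(\pi)+O(n^{-2})$. Now take expectations in Lemma \ref{lem:cond}(a) and (b). \qed

\subsubsection*{Proof of Proposition \ref{prop:equiv}}

(a) By \eqref{eq:CS}, $L(\pi)\ge\sigma_k^2e_0^tW_ke_0/\nu_k$, and $e_0^tW_ke_0>0$. Along a minimizing sequence $M(\pi)$ therefore stays in some $\M_a$. The set of rules is weak$^*$ sequentially compact and $M(\cdot)$ is weak$^*$ continuous, so the minimum is attained.

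For positive definite tuples $M$ and $M^*$, put $D_k=\sigma_k^2M_k^{*-1}W_kM_k^{*-1}$. Multiplying out gives
\begin{equation}\label{eq:breg}
L(M)=L(M^*)-\sum_k\tr D_k(M_k-M_k^*)+S(M),\qquad
S(M)=\sum_k\sigma_k^2\big|W_k^{1/2}(M_k^{-1}-M_k^{*-1})M_k^{1/2}\big|^2.
\end{equation}
For $M=M(\pi)$ and $M^*=M(\pi^*)$, the linear term is $\sum_kE[(\pi_k^*-\pi_k)d_k^{M^*}]$. It is nonnegative for all $\pi$ exactly when $\pi^*$ satisfies the stated condition. The condition is sufficient because $S\ge0$. It is necessary because $S=O(s^2)$ along $\pi^*+s(\pi-\pi^*)$.

If $\pi$ is another minimizer then $S(M)=0$. So $W_kM_k^{-1}=W_kM_k^{*-1}$, and $d_k^M=d_k^{M^*}$. Distinct polynomials agree only on a null set, which gives the last claim.

(b) For $K=2$ the rule $\pi^0$ has $d_1=d_2=\sigma^2z^tWz$. It is therefore a minimizer, and $L^*=\sigma^2\tr W$. The linear term in \eqref{eq:breg} vanishes for every $\pi$. Hence $\pi$ is a minimizer if and only if $W(M_1-\rho_1I)=0$. With Lemma \ref{lem:geom}(b) this proves \eqref{eq:Pi}.

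Let $K\ge3$, and suppose that a constant rule is a minimizer. Then $M_k=\nu_kI$ and all $d_k$ coincide, so the $W_k$ are positive multiples of one another. Choose $k$ with two neighbors $l$ and $j$. The number $e_0^tW_k(\gamma_k-\gamma_l)$ is an integral of $g_k-g_l$ against a positive measure on $\mathcal C_k$. It is strictly positive, since $g_k>g_l$ almost everywhere on $F_{kj}$. In the same way $e_0^tW_l(\gamma_k-\gamma_l)\le0$, a contradiction. \qed

\subsubsection*{Proof of Theorems \ref{thm:main} and \ref{thm:two}}

Let $M^*=M(\pi^*)$ and $d=\max_kd_k$. It suffices to consider large $n$.

(a) Put $\bar d=n^{-1}\sum_id(X_i)-Ed(X)$, a bounded variable with mean zero. By Proposition \ref{prop:equiv}, $\sum_k\tr D_kM_k^*=Ed(X)$. For any assignment, $\sum_k\tr D_k\wh M_k=n^{-1}\sum_id_{T_i}(X_i)\le Ed(X)+\bar d$. So \eqref{eq:breg} gives
\[
L(\wh M)\ge L^*-\bar d+S(\wh M).
\]
Choose a constant $A$ larger than all values of $L^*+|r_n(M^*)|+|\bar d|$. Take $a$ and $\Omega_n$ from Lemma \ref{lem:bad}(b), with $a$ so small that $M^*\in\M_a$. If $\wh M\in\M_a$, Lemma \ref{lem:cond}(d) gives $|r_n(\wh M)-r_n(M^*)|\le CS(\wh M)^{1/2}+Cn^{-1/2}$. By Lemma \ref{lem:cond}(b),
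\begin{align*}
n\wh R&\ge L^*+n^{-1/2}r_n(M^*)-\bar d+S(\wh M)-C\{S(\wh M)/n\}^{1/2}-C/n\\
&\ge L^*+n^{-1/2}r_n(M^*)-\bar d-C'/n.
\end{align*}
By the choice of $A$, on $\Omega_n$ the last bound also holds when $\wh M\notin\M_a$. Taking expectations yields
\begin{equation}\label{eq:lower}
R(\D)\ge R_I(\pi^*)-C/n^2 .
\end{equation}
With Theorem \ref{thm:approx}(b) this proves (a). Theorem \ref{thm:two} is the case $\pi^*=\pi^0$.

For fixed $m$, Lemma \ref{lem:cond}(b) gives
\[
\Psi_{n+m}(M^*)=\Psi_n\big((1+m/n)M^*\big)=\Psi_n(M^*)-mL^*/n^2+o(n^{-2}).
\]
Together with \eqref{eq:lower} and Theorem \ref{thm:approx}(b), this proves the last claim of the theorem for a large enough $m$.

(b) \emph{Step 1: subjects that can be moved cheaply.} Let $(X,T)$ be generated by $\pi^*$. We claim that for some $k$ and $c_0>0$,
\begin{equation}\label{eq:cheap}
P\{T\ne k,\ d_k(X)\ge c_0,\ d_T(X)\le d_k(X)+\eta\}\ge c_0\eta\qquad\text{for }0<\eta\le c_0.
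\end{equation}
If $d_k\equiv d_l$ for some $k\ne l$, this holds because $P(T=l)>0$ and $d_k>0$ almost everywhere.

Otherwise $K\ge3$, and $T$ is almost surely the unique maximizer of $d_l(X)$. Also $d$ is bounded away from zero, by Lemma \ref{lem:geom}(b). Take $k=1$. The Lipschitz function $d-d_1$ vanishes on some closed ball in the open cube, and is positive on another such ball of the same radius. Join each point of the first ball to its translate in the second. For small $\eta$, each of these segments meets $\{0<d-d_1\le\eta\}$ in a set of length at least $c\eta$. The density is bounded below on their union, so Fubini's theorem gives \eqref{eq:cheap}.

\emph{Step 2: an imbalance of positive probability.} Draw provisional treatments from $\pi^*$. Then $\sqrt n(\wh M-M^*)$ has a normal limit in the space of tuples of symmetric matrices. A variable $Z^tN_TZ$ is almost surely constant only if all $N_l$ equal the same multiple of $e_0e_0^t$. The support of the limit is therefore $\{N:\sum_le_0^tN_le_0=0\}$. It contains the tuple
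\[
N_k=-M_k^*,\qquad N_l=\frac{\nu_k}{1-\nu_k}M_l^*\quad(l\ne k).
\]
Fix a large $A$ and put $\eta=c_0A/(2\sqrt n)$. Let $\mathcal E_n$ be the event that $|\sqrt n(\wh M-M^*)-AN|\le1$ and that at least $c_0^2A\sqrt n/4$ subjects satisfy the conditions in \eqref{eq:cheap}. The first requirement has a positive limiting probability, and the second has probability tending to one. So $\liminf P(\mathcal E_n)>0$.

\emph{Step 3: the correction.} On $\mathcal E_n$, move $\lfloor c_1A\sqrt n\rfloor$ of these subjects to arm $k$, where $0<c_1\le c_0^2/4$. Otherwise change nothing. Mark the resulting quantities by a prime. For $n\ge n(A)$ all matrices below lie in a fixed neighborhood of $M^*$, so the constants $C$ do not depend on $A$ or $c_1$.

On $\mathcal E_n$, every $M$ on the segment from $\wh M$ to $\wh M'$ is within $C(1+c_1A)/\sqrt n$ of $M^*+AN/\sqrt n$. The polynomial $d_l^M$ is homogeneous of degree $-2$ in $M_l$. So for a moved subject with provisional treatment $l$,
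\[
d_k^M(X_i)-d_l^M(X_i)\ge\frac{2c_0A-C(1+c_1A)}{\sqrt n}-\eta\ge\frac{c_0A}{\sqrt n},
\]
provided that $c_1$ is small and $A$ is large. The derivative of $L$ along the segment is $-1/n$ times the sum of these differences. Thus $L(\wh M')-L(\wh M)\le-c_0c_1A^2/(2n)$. Also $|r_n(\wh M')-r_n(\wh M)|\le CA/\sqrt n$. By Lemma \ref{lem:cond}(b), on $\mathcal E_n$,
\[
n^2(\wh R'-\wh R)\le-c_0c_1A^2/2+CA+C\le-1
\]
once $A$ is large. The new design has regret at most $R(\pi^*)-P(\mathcal E_n)/n^2$. \qed

\subsubsection*{Proof of Theorem \ref{thm:exact}}

\emph{Step 1: the difference $R-R_I$.} Let $\min_k\nu_k\ge\nu$ and $M=M(\pi)$. We have
\[
nE[(\wh M_k-M_k)M_k^{-1}(\wh M_k-M_k)]=E[\pi_k(X)(Z^tM_k^{-1}Z)ZZ^t]-M_k.
\]
Expand $L(\wh M)$ to second order around $M$, apply \eqref{eq:taylor} to $r_n$, and use Lemma \ref{lem:cond}(b) and (c). This gives, uniformly in $\pi$,
\begin{equation}\label{eq:second}
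n^2\{R(\pi)-R_I(\pi)\}=\sum_kE\Big[\pi_k(X)\Big\{(Z^tM_k^{-1}Z)\,d_k^M(X)+\frac{\kappa_k}6J_{n,k}(M,M_k^{-1}Z)\Big\}\Big]-L(M)+o(1).
\end{equation}

\emph{Step 2: the ideal regret near $\Pi^*$.} Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. With $\Sigma=\sigma_1^2M_1^{-1}+\sigma_2^2M_2^{-1}$,
\begin{equation}\label{eq:Psi2}
\Psi_n(M)=\int\Phi\Big(-\frac{\sqrt n\,|g_1-g_2|}{\sqrt{z^t\Sigma z}}\Big)|g_1-g_2|\,f\,dx,
\qquad\text{and}\qquad \Sigma\succeq\sigma^2(M_1+M_2)^{-1}.
\end{equation}
The inequality is the convexity of the matrix inverse, as in \citet[Lemma 4.2]{ARP}. Equality holds if $M_k=\rho_k(M_1+M_2)$. For $\pi\in\Pi^*$, direct computation gives $\Sigma=\sigma^2I+\lambda(\pi)(\gamma_1-\gamma_2)(\gamma_1-\gamma_2)^t$. We claim that if $M(\pi^{(n)})\to M(\pi)$ with $\pi\in\Pi^*$, then
\begin{equation}\label{eq:fatou}
\liminf n^2\{R_I(\pi^{(n)})-R_I(\pi^0)\}\ge3\lambda(\pi)L^*.
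\end{equation}
We also claim that the sequence converges to $3\lambda(\pi)L^*$ if $\pi^{(n)}\equiv\pi$.

Write the matrix $\Sigma$ of $\pi^{(n)}$ as $\sigma^2I+N_n$, where $N_n\succeq0$. Let $\beta=\beta_1-\beta_2$, and substitute $x=y+s\beta/(\sqrt n|\beta|^2)$ with $y$ on the hyperplane $\{g_1=g_2\}$. Then $z(x)=z(y)+sb/\sqrt n$ for a fixed vector $b$ with $(\gamma_1-\gamma_2)^tb=1$. Setting $f=0$ outside the cube, the quantity in \eqref{eq:fatou} is
\[
\frac1{|\beta|}\iint n\Big[\Phi\Big(\frac{-|s|}{\sqrt{\sigma^2|z|^2+z^tN_nz}}\Big)-\Phi\Big(\frac{-|s|}{\sigma|z|}\Big)\Big]|s|f(x)\,ds\,d\mathcal H(y).
\]
The integrand is nonnegative. Fix $s\ne0$ and $y$ in the open cube, and let $V=\sigma^2|z(y)|^2$. Since $z^tN_nz\to0$, the mean value theorem shows that the integrand is
\[
(1+o(1))\;nz^tN_nz\;\frac{s^2\varphi(s/\sqrt V)f(y)}{2V^{3/2}}.
\]
The average of $nz^tN_nz$ over $s$ and $-s$ is $nz(y)^tN_nz(y)+s^2b^tN_nb\ge\lambda(\pi)s^2+o(1)$. Also $\int s^4\varphi(s/\sqrt V)\,ds=3V^{5/2}$. By Fatou's lemma the lower limit is at least
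\[
\frac{3\lambda(\pi)}{2|\beta|}\int_{F_{12}}Vf\,d\mathcal H=3\lambda(\pi)L^*.
\]
If $\pi^{(n)}\equiv\pi$, then $nz^tN_nz=\lambda(\pi)s^2$. The integrand is then at most $Cs^4e^{-cs^2}$ and $y$ ranges over a bounded set, so dominated convergence gives the limit.

\emph{Step 3: the limiting problem.} By \eqref{eq:psin} and the Arzel\`a--Ascoli theorem, every subsequence has a further one along which $\psi_n$ converges locally uniformly to some $\psi$. It suffices to prove the assertions along such a subsequence. There the coefficients of $J_{n,k}$ converge uniformly on $\M_a$ to those of the form $J_k$ defined by $\psi$, and these are smooth in $M$. For $\pi\in\Pi^*$ put
\[
\widetilde B(\pi)=B(\pi)+\sum_k\frac{\kappa_k}6E\big[\pi_k(X)J_k(M,M_k^{-1}Z)\big],\qquad M=M(\pi).
\]
On $\Pi^*$ we have $d_k^M=\sigma^2z^tWz$. So by Steps 1 and 2, $n^2\{R(\pi)-R(\pi^0)\}\to\widetilde B(\pi)-\widetilde B(\pi^0)$ for each $\pi\in\Pi^*$.

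Now let $R(\pi^{(n)})=\inf_\pi R(\pi)+o(n^{-2})$. Markov's inequality and Lemma \ref{lem:bad}(a) give $R(\pi)\ge c/\max(1,n\nu_k)$ for every rule. Since $R(\pi^{(n)})=O(1/n)$, its $\nu_k$ are bounded away from zero. By Theorem \ref{thm:approx}(b), $L(\pi^{(n)})\to L^*$, so every weak$^*$ limit point $\bar\pi$ lies in $\Pi^*$. Along a subsequence converging to $\bar\pi$, Steps 1 and 2 give
\[
\liminf n^2\{R(\pi^{(n)})-R(\pi^0)\}\ge\widetilde B(\bar\pi)-\widetilde B(\pi^0).
\]
Comparing with each fixed $\pi\in\Pi^*$, we conclude that $\bar\pi$ minimizes $\widetilde B$ on $\Pi^*$, and that
\begin{equation}\label{eq:Glim}
\Gamma_n\to\widetilde B(\pi^0)-\min_{\Pi^*}\widetilde B.
\end{equation}

\emph{Step 4: proof of (b).} The matrix $W$ is positive semidefinite of rank $p$. So $z^tWz$ has degree two unless $W$ is a multiple of $e_0e_0^t$. That happens only if $p=1$ and the crossing point is $EX$, the case excluded in (b). The polynomial $w^tz$ has degree one.

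The vectors of mixed moments $(E[\pi_1(X)\widetilde X^\alpha])_{|\alpha|\le4}$ of all rules form a convex set. The moments of order at most two correspond bijectively to $M_1$. Suppose that the vector of a minimizer of $\widetilde B$ is an interior point of this set. Then, staying in $\Pi^*$, we can vary $\tau$ and the vector $\mu$ of fourth-order moments freely in a neighborhood, with the third-order moments fixed. Since $J_k$ is cubic,
\[
\widetilde B=a_0(\tau)+a_1(\tau)^t\mu ,
\]
where $a_0$ is smooth, and $a_1(\tau)$ lists the coefficients of degree four in $\sigma^2\{z^t(M_1^{-1}-M_2^{-1})z\}(z^tWz)$.

At a local minimum the Hessian is positive semidefinite. Its $(\mu,\mu)$ block is zero, so $a_1'(\tau)=0$. But $a_1'(\tau)$ lists the coefficients of degree four in
\[
-\sigma^2\{(\rho_1+\tau)^{-2}+(\rho_2-\tau)^{-2}\}\,(w^tz)^2\,z^tWz,
\]
and this polynomial has degree exactly four. This is a contradiction.

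The moment vector of a minimizer is thus a boundary point. By the supporting hyperplane theorem, the minimizer maximizes $E[\pi_1(X)\mathcal P(X)]$ among all rules, for some nonzero polynomial $\mathcal P$ of degree at most four. Hence its $\pi_1$ is almost everywhere the indicator of $\{\mathcal P>0\}$. In particular $\pi^0$ is not a minimizer, and the limit in \eqref{eq:Glim} is positive. Finally, for $[0,1]$-valued functions, weak$^*$ convergence to an indicator implies $L^1$ convergence.

\emph{Step 5: proof of (a).} Here $W$ is a multiple of $e_0e_0^t$. On $\Pi^*$ we have $M_1=\mathrm{diag}(\rho_1,\rho_1+\tau)$ and $M_2=\mathrm{diag}(\rho_2,\rho_2-\tau)$. Since $Z^tWZ$ is constant and $E[\pi_kZ^tM_k^{-1}Z]=2$, the sum in \eqref{eq:B} is constant on $\Pi^*$.

The function $\psi$ depends only on $u_1-u_2=(v_0,v_1)^t$. By Lemma \ref{lem:geom}(d), it is a function of $v_0$ plus a multiple of $v_0^2v_1$. The law of $v_0$ under $G_M$ does not depend on $\tau$. Hence $J_k(M,y)=b_ky_0^3+b_k'y_0^2y_1$, with coefficients free of $\tau$. As $E[\pi_k\widetilde X]=0$, we get $E[\pi_kJ_k(M,M_k^{-1}Z)]=b_k/\rho_k^2$ throughout $\Pi^*$. Therefore $\widetilde B(\pi)-\widetilde B(\pi^0)=3\lambda(\pi)L^*\ge0$, and the limit in \eqref{eq:Glim} is zero. \qed

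\subsubsection*{Proof of Theorem \ref{thm:const}}

Now $\widetilde B=B$ for every subsequence, so \eqref{eq:c1} follows from \eqref{eq:Glim}.

For \eqref{eq:c2}, let $\wh Q=n^{-1}\sum_iZ_iZ_i^t$ and $M^\circ=(\rho_1\wh Q,\rho_2\wh Q)$. Up to an exponentially small probability we may assume $\wh Q\succeq I/2$, and then $n\Psi_n(M^\circ)$ is bounded. By \eqref{eq:Psi2}, $M^\circ$ minimizes $\Psi_n(M)$ subject to $M_1+M_2=\wh Q$. Apply Lemma \ref{lem:bad}(b) with $A$ larger than the bound on $n\Psi_n(M^\circ)$. With Lemma \ref{lem:cond}(c), it shows that on $\Omega_n$, uniformly over assignments,
\begin{equation}\label{eq:allK2}
\wh R\ge\Psi_n(M^\circ)-o(n^{-2}).
\end{equation}

To attain this bound we use a standard rounding argument \citep[cf.][]{BF}. The polytope
\[
\Big\{(a_i)\in[0,1]^n:\sum_ia_iZ_iZ_i^t=n\rho_1\wh Q\Big\}
\]
is nonempty, and a vertex of it has at most $(p+1)(p+2)/2$ coordinates in $(0,1)$. Take a vertex, and give treatment 1 exactly to the subjects with $a_i=1$. Then $\wh M=M^\circ+O(1/n)$. Since $M^\circ$ is a constrained minimum and $n\Psi_n$ has bounded second derivatives, $\Psi_n(\wh M)=\Psi_n(M^\circ)+O(n^{-3})$. Thus $\inf_\D R(\D)=E\Psi_n(M^\circ)+o(n^{-2})$.

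Let $\Gamma$ be the right side of \eqref{eq:c2}. Expanding $L(M^\circ)=\sigma^2\tr(W\wh Q^{-1})$ as in the derivation of \eqref{eq:second} gives
\[
n^2\{E\Psi_n(M^\circ)-R_I(\pi^0)\}\to\Gamma-L^*.
\]
By \eqref{eq:second}, $n^2\{R(\pi^0)-R_I(\pi^0)\}\to2\Gamma-L^*$. Subtracting proves \eqref{eq:c2}. \qed

\subsubsection*{Proof of Theorem \ref{thm:rough}}

(a) By \eqref{eq:Psi2}, $\pi^0$ minimizes $R_I$, so the first claim follows from Theorem \ref{thm:approx}(a). For the second claim Lemma \ref{lem:bad} is available. Using Lemma \ref{lem:cond}(a), we obtain \eqref{eq:allK2} with error $O(n^{-3/2})$. Also $E\Psi_n(M^\circ)=R_I(\pi^0)+O(n^{-2})$, as in \eqref{eq:taylor}. Now apply Theorem \ref{thm:approx}(a) to $\pi^0$.

In (b) and (c) let $g_1=0$ and $g_2(x)=x-1/2$. The errors are centered standard exponential in arm 1 and standard normal in arm 2. Thus $\pi_1^0=1/2$, $\kappa_1=2$ and $\kappa_2=0$.

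(b) Let $f=1/2$ on $[0,1/2)$ and $f=3/2$ on $[1/2,1]$. For small $h$ the lines $g_1^h$ and $g_2^h$ cross at $1/2+y(h)$, where $y$ is smooth and $y(h)=z(1/2)^t(h_1-h_2)+O(|h|^2)$. The loss is $\Lambda=y^2/4+y_+^2/2$.

So Lemma \ref{lem:clt}(b) applies to a fixed multiple of $n(\chi\Lambda)(u/\sqrt n)$. These functions converge to $v^2/4+v_+^2/2$, where $v=z(1/2)^t(u_1-u_2)$. After normal smoothing, the third derivative of this limit in $v$ is a normal density, and hence positive. Arguing as in Lemma \ref{lem:cond} and Theorem \ref{thm:approx}, we find $c_*>0$ such that every $\pi$ with $M(\pi)=M(\pi^0)$ satisfies
\[
n^{3/2}\{R(\pi)-R_I(\pi^0)\}\to c_*E\big[\pi_1(X)\{z(1/2)^tZ\}^3\big].
\]
Since $EX=5/8\ne1/2$, the polynomial $\{z(1/2)^tz\}^3$ has degree three. Let $\mathcal P_3$ be the cubic orthogonal polynomial for $f$, and take $\pi_1=1/2+\eta\mathcal P_3$ with $|\eta|$ small. Then $M(\pi)=M(\pi^0)$, and the limit changes by a nonzero multiple of $\eta$. One sign of $\eta$ gives (b).

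(c) Fix $0<\eta<\min(1/4,\ve/3)$, and put
\[
n_1=16,\quad n_{j+1}=2^{n_j},\quad m_j=n_j^\eta,\quad b_j=n_j^{-1/2}/m_j,\quad I_j=[\tfrac12+b_j,\tfrac12+2b_j].
\]
Let $f=1$ on $\bigcup_{j\ge2}I_j$. Let $f$ be constant on each of $[0,1/4]$ and $[3/4,1]$, and zero elsewhere. Choose the two constants so that $f$ is a density with mean $1/2$. Then $z(1/2)=e_0$.

Take $n=n_j$ with $j$ large, and let $\pi_1\equiv m_j/n$. Except with probability $O(e^{-cm_j})$, the size $m$ of arm 1 lies in $[m_j/2,2m_j]$, and the average of $Z_iZ_i^t$ within each arm is at least $I/2$. Outside $\mathcal I=\bigcup_{i\ge j}I_i$, the support of $f$ is at distance at least $1/\log_2n$ from $1/2$. By Bernstein's inequality, this part contributes $O(e^{-cm_j/\log^2n})$ to $R(\pi)$.

Let $h=\wh\gamma-\gamma$. By Chebyshev's inequality, $|h_1|\le1$ and $|h_2|\le\sqrt{m_j/n}$, except with probability $O(1/m_j)$. A wrong choice at $x\in\mathcal I$ then implies
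\[
\sqrt m\,e_0^th_1\ge-Cm_j/\sqrt n,
\]
and the right side is $o(m_j^{-1/2})$.

We use the following expansion (\citealp{BG}; \citealp[Theorem 2.2]{Hall}). Let $\bar V$ be the mean of $m$ i.i.d.\ vectors that have all moments and satisfy Cram\'er's condition. Let $F$ be smooth near $E\bar V$, with $F(E\bar V)=0$, and let $\sqrt mF(\bar V)$ have asymptotic variance one. Then, uniformly in $y$,
\[
P\{\sqrt mF(\bar V)\le y\}=\Phi(y)-m^{-1/2}\{k_1+k_3(y^2-1)/6\}\varphi(y)+o(m^{-1/2}).
\]
Here $k_1/\sqrt m$ and $k_3/\sqrt m$ are the leading terms of the first and third cumulants of the quadratic Taylor approximation to $\sqrt mF(\bar V)$.

Given $m$, the variable $e_0^th_1$ is such a function of the mean of $(\widetilde X_i,\widetilde X_i^2,\ve_i,\widetilde X_i\ve_i)$ over arm 1. Cram\'er's condition holds because the sum of two independent copies of this vector has a density. The quadratic approximation is $\bar\ve-\overline{\widetilde X}\cdot\overline{\widetilde X\ve}$. The three variables averaged here are uncorrelated, so $k_1=0$ and $k_3=2$. The probability of a wrong choice under $\pi$ is therefore at most $1/2-cm_j^{-1/2}$, uniformly on $\mathcal I$.

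Under $\pi^0$, the Berry--Esseen theorem, applied conditionally, bounds the same probability below by $1/2-C\sqrt n\,b_j-C/\sqrt n=1/2-O(1/m_j)$. Since $\int_{\mathcal I}(g_2-g_1)f\ge b_j^2$,
\[
R(\pi^0)-R(\pi)\ge c\,b_j^2m_j^{-1/2}=c\,n^{-1-5\eta/2}\ge n^{-1-\ve}
\]
for all large $j$. \qed

\end{document}
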